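\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Approximation Bounds\\ for Secondary Spectrum Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit combinatorial auctions in which $k$ channels are sold to $n$
bidders with arbitrary valuations, and each channel may be shared by an
independent set of a conflict graph. For graphs of inductive independence
number $\rho$, Hoefer, Kesselheim and V\"ocking obtained the approximation
factor $O(\rho\sqrt k)$, and $O(\rho\sqrt k\log n)$ in the presence of edge
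weights. From this they derived the factor $O(\sqrt k\log^2 n)$ for the
physical model of interference. Their proof solves an exponentially large LP
by the ellipsoid method, rounds the solution at random, and imports several
geometric theorems.

We give a short, self-contained proof of these results. Our algorithm is
deterministic, solves no LP, and asks each bidder one demand query. It is a
local-ratio algorithm, and its analysis consists of two exchanges of the order
of summation. Edge weights need one additional averaging step. The bounds on
$\rho$ in the physical model, with fixed powers and with power control, all
follow from one counting lemma.
\end{abstract}

\section{Introduction}

In a secondary spectrum market, idle frequencies are leased for local use. One
channel can then be sold many times, as long as the buyers do not interfere too
much. Hoefer, Kesselheim and V\"ocking~\cite{HKV} describe interference by a
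conflict graph on the set $V$ of bidders. The graph is either an ordinary one or
has a weight $w(u,v)\ge 0$ for each ordered pair, with $w(v,v)=0$. In the second
case, $M\subseteq V$ is called \emph{independent} if $\sum_{u\in M}w(u,v)<1$ for
each $v\in M$.

\begin{problem}[Combinatorial Auction with Conflict Graph~\cite{HKV}]
Each of $n\ge 2$ bidders $v\in V$ has a non-negative integer value $b_{v,T}$ for
each bundle $T\subseteq[k]$. An allocation $S\colon V\to 2^{[k]}$ is
\emph{feasible} if the users of each channel form an independent set. The task
is to maximize the welfare $b(S)=\sum_v b_{v,S(v)}$ over feasible allocations.
\end{problem}

Valuations need not be monotone, and they are accessed through demand oracles.

\subsection{Our contribution}

The guarantees are stated in terms of the following parameter. Put
$\bar w(u,v)=w(u,v)+w(v,u)$ in a weighted graph. In an unweighted graph, let
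$\bar w(u,v)$ be $1$ on edges and $0$ on non-edges.

\begin{definition}[inductive independence number]
This is the least $\rho$ for which the vertices can be numbered $1,\dots,n$ so
that every independent set $M$ satisfies
\begin{equation}\label{eq:rho}
\sum_{u\in M,\;u<v}\bar w(u,v)\le\rho\qquad\text{for all }v\in V.
\end{equation}
\end{definition}

As in~\cite{HKV}, the numbering is given. In the physical model it is by
decreasing link length.

We prove the factor $2(1+\rho\sqrt k)$ for unweighted graphs
(Theorem~\ref{thm:core}) and the factor $2(1+2\rho\sqrt k)\lceil\log_2 n\rceil$
for weighted graphs (Theorem~\ref{thm:weighted}). The corresponding factors
in~\cite{HKV} are $8\rho\sqrt k$ and $16\rho\sqrt k\lceil\log_2 n\rceil$, in
expectation.\footnote{The rounding probabilities in~\cite{HKV} presuppose
$2\rho\sqrt k\ge1$ and $4\rho\sqrt k\ge1$, respectively. Our factors are smaller
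throughout these ranges.} Like theirs, our bounds hold against every fractional
solution of the LP relaxation. For the physical model we obtain
$O(\sqrt k\log^2 n)$ in every metric, both with fixed monotone powers
(Theorem~\ref{thm:fixed}) and with power control (Theorem~\ref{thm:control}).
With power control in fading metrics, the factor is $O(\sqrt k\log n)$.

The main simplification is that a good dual solution can be written down in one
pass over the bidders. The bundles they demand in this pass already contain a
good allocation, which a greedy pass in the opposite direction finds. This
removes the ellipsoid method, the recovery of a primal solution, both randomized
rounding algorithms, and their derandomization.

The second simplification is geometric. In~\cite{HKV}, the bounds on $\rho$ for
the physical model are taken from~\cite{KV} and from~\cite[Theorems~1
and~7]{Kes}. We derive them from the fact that a set of links that can transmit
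together contains no large subset in which every pair interferes noticeably. No
signal strengthening, length classes, or distinction between near and far links
is needed. The proofs of the four theorems use no outside result.

\medskip\noindent\textbf{Outline.}
Section~\ref{sec:unweighted} contains the algorithm and its analysis.
Section~\ref{sec:weighted} adds edge weights, and Section~\ref{sec:applications}
treats the physical model. Sections~\ref{sec:mechanism} and~\ref{sec:asymmetric}
check that the extensions in~\cite{HKV} to truthful mechanisms and to asymmetric
channels carry over.

\subsection{Related Work}

The closest work is~\cite{HKV} itself. From it we keep the LP, the
bidder-specific prices arising from its dual, the standard split of bundles at
size $\sqrt k$, and the plan of cutting a partly feasible allocation into
logarithmically many feasible ones. Hoefer and Kesselheim later treated symmetric
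and submodular bidders by rounding relaxations~\cite{HK12}, and gave mechanisms
without the ellipsoid method for single-parameter bidders~\cite{HK13}. We know of
no earlier proof of the bounds for general valuations that avoids solving the LP.

Subtracting values in one pass and selecting greedily in the reverse pass is the
local-ratio, or stack, technique~\cite{BBFNS,BD}. Akcoglu et al.~\cite{AADK} and
Ye and Borodin~\cite{YB} use it to get a $\rho$-approximation for one channel and
an unweighted graph. Chekuri and Quanrud~\cite{CQ} explain that algorithm in
primal-dual terms and extend it to submodular objectives. Sequential demand
queries at rising prices are also familiar in auctions, see for
example~\cite{BGN}. What we add is a price update that lets the stack technique
handle arbitrary bundles and fractional conflicts.

For unit values and one channel, Halld\'orsson and Mitra~\cite{HM} and
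Halld\'orsson et al.~\cite{HHMW} combine greedy selection at threshold $1/2$ with
the averaging step that we use in Section~\ref{sec:weighted}. See~\cite{BH} for
the related coloring problem. Our counting lemma builds on two known
observations: links that can transmit together have bounded average
interference~\cite{KV}, and the powers cancel when the relative interferences
between two links are multiplied~\cite{Hal,Kes}. The construction of powers in
Lemma~\ref{lem:powers} and the idea of its proof are Kesselheim's~\cite{Kes}. We
only recast the argument in matrix form, with a more conservative constant. For
powers $\ell^{t\alpha}$ with fixed $0<t\le1$, where $\ell$ is the link length,
the sharper bound $\rho=O(1)$ is known~\cite{HHMW}.

\section{Unweighted Conflict Graphs}\label{sec:unweighted}

\subsection{The LP as a Benchmark}

We work with arbitrary coefficients $c(u,v)\ge0$ for $u<v$, so that nothing has
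to be repeated for weighted graphs. For an unweighted graph, take $c=\bar w$. Let
$\mathrm{LP}(c,\rho)$ be the maximum of $\sum_{v,T}b_{v,T}x_{v,T}$ over all
$x\ge0$ with
\begin{equation}\label{eq:lp}
\sum_{T}x_{v,T}\le1
\quad\text{and}\quad
\sum_{u<v}c(u,v)\sum_{T\ni j}x_{u,T}\le\rho
\qquad\text{for all }v\in V,\ j\in[k].
\end{equation}
If the users of each channel in an allocation $S$ satisfy~\eqref{eq:rho}, then
the incidence vector of $S$ satisfies~\eqref{eq:lp} with $c=\bar w$, and so
$b(S)\le\mathrm{LP}(\bar w,\rho)$. The LP serves only as this upper bound.

Call an allocation $S$ \emph{partly feasible} if
\begin{equation}\label{eq:partly}
\sum_{u<v:\;S(u)\cap S(v)\ne\emptyset}c(u,v)<1\qquad\text{for all }v\in V.
\end{equation}
In an unweighted graph, this is the same as being feasible.

\subsection{One Demand Query per Bidder}

A \emph{demand query} presents bidder $v$ with channel prices $p_j\ge0$. The
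answer is a bundle $T$ maximizing the utility $b_{v,T}-\sum_{j\in T}p_j$,
together with its value $b_{v,T}$. The separation routine in~\cite{HKV} needs the
same information.

Algorithm~\ref{alg} queries the bidders from last to first. Bidder $v$ turns its
utility $z_v$ into surcharges $y_{v,j}$ on the channels, which each bidder $u<v$
faces at the rate $c(u,v)$. The bidders with small bundles and those with large
bundles are then scanned separately, from first to last.

\begin{algorithm}[ht]
\DontPrintSemicolon
\For(\tcc*[f]{Pricing Stage}){$v=n,\dots,1$}{
  query $v$ at the prices $p_{v,j}:=\sum_{u>v}c(v,u)\,y_{u,j}$\;
  let $T_v$ be the demanded bundle and $z_v$ its utility\;
  \eIf{$|T_v|\le\sqrt k$}{
    put $v$ into $C_1$; set $y_{v,j}:=z_v$ for $j\in T_v$ and $y_{v,j}:=0$ for $j\notin T_v$\;
  }{
    put $v$ into $C_2$; set $y_{v,j}:=z_v/\lceil\sqrt k\,\rceil$ for all $j\in[k]$\;
  }
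}
\For(\tcc*[f]{Selection Stage}){$l=1,2$}{
  $W_l:=\emptyset$\;
  \For{$v\in C_l$ in increasing order}{
    add $v$ to $W_l$ if $\sum_{u\in W_l:\;T_u\cap T_v\ne\emptyset}c(u,v)<1$\;
  }
  let $S_l$ give $T_v$ to each $v\in W_l$ and $\emptyset$ to everyone else\;
}
\Return $S_l$ for an $l$ maximizing $\sum_{v\in W_l}b_{v,T_v}$\;
\caption{Two-pass allocation}\label{alg}
\end{algorithm}

The algorithm does not need to know $\rho$ and performs $O(n^2k)$ arithmetic
operations. We have $0\le z_v\le b_{v,T_v}$, because the empty bundle is free and
prices are non-negative. Each pricing step multiplies the common denominator by
at most $\lceil\sqrt k\,\rceil$ times that of the coefficients $c$, so all numbers
have polynomial length.

\subsection{Analysis}

\begin{theorem}\label{thm:core}
For every $\rho\ge0$, Algorithm~\ref{alg} returns a partly feasible allocation of
value at least
\[
\frac{\mathrm{LP}(c,\rho)}{2(1+\rho\sqrt k)}.
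\]
In particular, it is a $2(1+\rho\sqrt k)$-approximation for unweighted conflict
graphs of inductive independence number $\rho$.
\end{theorem}

\begin{proof}
The selection rule enforces~\eqref{eq:partly}. The surcharges have two
properties:
\begin{align}
\sum_{j\in[k]}y_{v,j}&\le\sqrt k\,z_v
  &&\text{for all }v,\label{eq:cheap}\\
\sum_{j\in T_u}y_{v,j}&\ge z_v
  &&\text{if $u,v$ lie in the same class and }T_u\cap T_v\ne\emptyset.\label{eq:cover}
\end{align}
For $v\in C_1$, these hold because $|T_v|\le\sqrt k$ and $T_u$ contains a channel
of $T_v$. For $v\in C_2$, they hold because $k/\lceil\sqrt k\,\rceil\le\sqrt k$ and
$|T_u|\ge\lceil\sqrt k\,\rceil$.

\emph{The utilities bound the LP.} Since $z_u$ is the best utility available to
$u$, every bundle $T$ satisfies
\begin{equation}\label{eq:demand}
b_{u,T}\le z_u+\sum_{v>u}c(u,v)\sum_{j\in T}y_{v,j},
\qquad\text{with equality for }T=T_u.
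\end{equation}
Let $x\ge0$ satisfy~\eqref{eq:lp}. Multiply~\eqref{eq:demand} by $x_{u,T}$ and sum.
By~\eqref{eq:lp} and~\eqref{eq:cheap},
\[
\sum_{u,T}b_{u,T}x_{u,T}
\le\sum_u z_u+\sum_{v,j}y_{v,j}\sum_{u<v}c(u,v)\sum_{T\ni j}x_{u,T}
\le(1+\rho\sqrt k)\sum_v z_v.
\]

\emph{The selected bidders collect the utility of their class.} Summing the
equality case of~\eqref{eq:demand} over $u\in W_l$ gives
\[
\sum_{u\in W_l}b_{u,T_u}
=\sum_{u\in W_l}z_u
 +\sum_{v\in V}\Bigg[\sum_{u\in W_l,\;u<v}c(u,v)\sum_{j\in T_u}y_{v,j}\Bigg].
\]
Every bracket is non-negative. If $v\in C_l$ was rejected, then the earlier
$u\in W_l$ with $T_u\cap T_v\ne\emptyset$ have total coefficient at least $1$, so
by~\eqref{eq:cover} the bracket of $v$ is at least $z_v$. The right-hand side is
therefore at least $\sum_{v\in C_l}z_v$. For one of the two classes, this is at
least $\frac12\sum_v z_v$.
\end{proof}

\section{Edge-weighted Conflict Graphs}\label{sec:weighted}

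With weights, a bidder may also suffer from many later bidders, each of which
passed the selection test. We run the same algorithm with $c=2\bar w$ and then
split its output.

\begin{theorem}\label{thm:weighted}
In an edge-weighted conflict graph, one demand query per bidder and deterministic
polynomial time suffice to find a feasible allocation whose value is, for every
$\rho\ge0$, at least
\[
\frac{\mathrm{LP}(\bar w,\rho)}{2(1+2\rho\sqrt k)\lceil\log_2 n\rceil}.
\]
\end{theorem}

\begin{proof}
Let $S$ be the output of Algorithm~\ref{alg} for $c=2\bar w$. As
$\mathrm{LP}(2\bar w,2\rho)=\mathrm{LP}(\bar w,\rho)$, Theorem~\ref{thm:core} gives
$b(S)\ge\mathrm{LP}(\bar w,\rho)/(2(1+2\rho\sqrt k))$.

Write $u\sim v$ if $S(u)\cap S(v)\ne\emptyset$. For a non-empty set $X\subseteq V$,
let the \emph{load} of $v\in X$ be $\sum_{u\in X,\,u\sim v}w(u,v)$.
By~\eqref{eq:partly}, the loads add up to
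\[
\sum_{v\in X}\ \sum_{u\in X,\;u<v,\;u\sim v}\bar w(u,v)<\frac{|X|}2.
\]
So fewer than half of the members of $X$ have load at least $1$. Serving only the
other members of $X$, with their bundles from $S$, is feasible. Start with $X=V$,
remove these other members as one group, and repeat. After $t$ rounds fewer than
$n/2^t$ bidders remain, so there are at most $\lceil\log_2 n\rceil$ groups. The best
group has value at least $b(S)/\lceil\log_2 n\rceil$.

To choose a group without further queries, count only the known values
$b_{v,T_v}$ of the selected bidders. This suffices, since the proof of
Theorem~\ref{thm:core} bounds their sum.
\end{proof}

\section{Applications}\label{sec:applications}

For binary interference models with $\rho=O(1)$, such as the protocol
model~\cite{Wan}, Theorem~\ref{thm:core} gives the factor $O(\sqrt k)$ at once. The
rest of this section concerns the physical model.

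\subsection{Physical Model}

Bidder $v$ is now a link from a sender $s_v$ to a receiver $r_v$ in a metric space.
Its length is $\ell_v=d(s_v,r_v)$, and we number the links so that
$\ell_1\ge\dots\ge\ell_n>0$. Fix constants $\alpha,\beta>0$ and a noise level
$\nu\ge0$. A set $M$ of links is \emph{admissible} under powers $P_u>0$ if
\begin{equation}\label{eq:sinr}
\frac{P_v}{\ell_v^\alpha}\ge
\beta\Bigg(\sum_{u\in M\setminus\{v\}}\frac{P_u}{d(s_u,r_v)^\alpha}+\nu\Bigg)
\qquad\text{for all }v\in M.
\end{equation}
The users of each channel must form an admissible set. Subsets of admissible sets
are admissible. Theorem~\ref{thm:weighted} gives the factor
$2(1+2\rho\sqrt k)\lceil\log_2 n\rceil$ as soon as we have weights for which
\begin{itemize}
\item[(i)] every independent set is admissible, and
\item[(ii)] every admissible set satisfies~\eqref{eq:rho}.
\end{itemize}
Indeed, (i) makes the output valid, and (ii) makes $\mathrm{LP}(\bar w,\rho)$ an upper
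bound on the optimum.

For given powers, define the normalized distance
\[
\delta(u,v)=\frac{d(s_u,r_v)}{q_u\lambda_v},
\qquad\text{where }q_u=P_u^{1/\alpha}\text{ and }\lambda_v=\ell_v/q_v.
\]
Then $\delta(u,v)^{-\alpha}$ is the interference from $u$ at $r_v$ divided by the
signal of $v$. Thus~\eqref{eq:sinr} implies
$\sum_{u\in M\setminus\{v\}}\delta(u,v)^{-\alpha}\le1/\beta$. We read $1/0$ as
$\infty$ and put $K=1+2\cdot3^\alpha/\beta$.

\begin{lemma}[counting lemma]\label{lem:count}
Let $M$ be admissible, and let numbers $R_u\ge0$, $u\in M$, satisfy
\begin{equation}\label{eq:pair}
\min\{\delta(i,j),\delta(j,i)\}\le1+R_i+R_j
\qquad\text{for all distinct }i,j\in M.
\end{equation}
Then for each $t\ge1$, at most $Kt^\alpha$ links have $R_u\le t$. Consequently,
\[
\sum_{u\in M}\min\{1,R_u^{-\alpha}\}\le K(1+\ln n).
\]
\end{lemma}

\begin{proof}
Suppose that $m\ge1$ links have $R_u\le t$. The sum of $\delta^{-\alpha}$ over
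ordered pairs of these links is at most $m/\beta$. Each of the $\binom m2$ unordered
pairs contributes at least $(3t)^{-\alpha}$. Hence
$m\le1+2(3t)^\alpha/\beta\le Kt^\alpha$. If $R_u$ is the $m$th smallest of the
numbers, the choice $t=\max\{1,R_u\}$ gives $\min\{1,R_u^{-\alpha}\}\le K/m$. Now sum
over $m$.
\end{proof}

\subsection{Fixed Powers}

We make the assumptions of~\cite{HKV}. First, the powers are \emph{monotone}:
$\ell_v\le\ell_u$ implies $P_v\le P_u$ and $P_v/\ell_v^\alpha\ge P_u/\ell_u^\alpha$. In
our notation, this gives
\[
q_1\ge\dots\ge q_n\qquad\text{and}\qquad\lambda_1\ge\dots\ge\lambda_n.
\]
Second, noise is small in the sense of~\cite{KV}: $P_v/\ell_v^\alpha\ge2\beta\nu$ for
all $v$.

\begin{theorem}\label{thm:fixed}
For such powers, the weights $w(u,v)=\min\{1,2\beta\,\delta(u,v)^{-\alpha}\}$, $u\ne v$,
satisfy (i) and (ii) with $\rho=O(\log n)$. Hence welfare can be approximated within
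$O(\sqrt k\log^2n)$ in every metric.
\end{theorem}

\begin{proof}
Within an independent set all weights are below $1$, so none is truncated. The
interference at each receiver is therefore at most $1/(2\beta)$ times its signal. The
same holds for the noise, which proves (i).

For (ii), fix $v$ and an admissible set $M\subseteq\{1,\dots,v-1\}$. Let $i<j$ be in
$M$, and recall that $\ell_j=q_j\lambda_j$. With $R_u=\delta(u,v)$, the path
$s_i,r_v,s_j,r_j$ gives
\[
d(s_i,r_j)\le R_iq_i\lambda_v+R_jq_j\lambda_v+q_j\lambda_j\le(1+R_i+R_j)\,q_i\lambda_j.
\]
With $R_u=\delta(v,u)$, the path $s_j,r_j,s_v,r_i$ gives
\[
d(s_j,r_i)\le q_j\lambda_j+R_jq_v\lambda_j+R_iq_v\lambda_i\le(1+R_i+R_j)\,q_j\lambda_i.
\]
So both choices satisfy~\eqref{eq:pair}, and Lemma~\ref{lem:count} yields
$\sum_{u\in M}\bar w(u,v)\le2\max\{1,2\beta\}K(1+\ln n)$.
\end{proof}

The weights used in~\cite{HKV} are at most ours, so the same bound on $\rho$ holds for
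them.

\subsection{Power Control}

Now the powers on each channel are part of the solution, and a set is admissible if
it is admissible under some powers. The metric is \emph{fading} if there are constants
$\Lambda$ and $0<D<\alpha$ such that, for all $r>0$ and $t\ge1$, every ball of radius
$tr$ can be covered by at most $\Lambda t^D$ balls of radius $r$. The plane with
$\alpha>2$ is an example.

Put $g=\max\{1,4\beta\}$ and $\tau=1/(6\cdot3^\alpha g^2)$. Following~\cite{Kes}, for
$u<v$ we set $w(u,v)=0$ and
\[
w(v,u)=\frac1\tau\min\Big\{1,\frac{\ell_v^\alpha}{d(s_u,r_v)^\alpha}\Big\}
      +\frac1\tau\min\Big\{1,\frac{\ell_v^\alpha}{d(s_v,r_u)^\alpha}\Big\}.
\]

\begin{lemma}[after Kesselheim~\cite{Kes}]\label{lem:powers}
Every independent set is admissible, and suitable powers can be computed in polynomial
time.
\end{lemma}

\begin{proof}
Renumber the set as $1,\dots,m$, keeping the order. Its weights are below $1$ and
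$\tau<1$, so no minimum is truncated. That is, $d(s_i,r_j)$ and $d(s_j,r_i)$ both exceed
$\ell_j$ whenever $i<j$. Define the matrix $A_{ih}=\ell_i^\alpha/d(s_h,r_i)^\alpha$ and
write $A=I+L+U$, with $L$ strictly lower and $U$ strictly upper triangular. Inequalities
between matrices or vectors are entrywise.

For $j>\max\{i,h\}$, put $a=d(s_j,r_i)$ and $a'=d(s_h,r_j)$. Then
$d(s_h,r_i)\le a'+\ell_j+a\le3\max\{a,a'\}$, so
\[
A_{ij}A_{jh}=\Big(\frac{\ell_i\ell_j}{aa'}\Big)^\alpha
\le3^\alpha A_{ih}\Big(\frac{\ell_j}{\min\{a,a'\}}\Big)^\alpha
\le3^\alpha\tau A_{ih}\big(w(j,i)+w(j,h)\big).
\]
Summing over $j$ and using independence gives $UL\le2\cdot3^\alpha\tau A=A/(3g^2)$.

Define positive powers recursively by $P_1=1$ and $P_i=g\,(LP)_i$ for $i>1$. Then
$LP\le P/g\le P$. Since the first column of $U$ is zero,
\[
UP=g\,ULP\le\frac{P+LP+UP}{3g}\le\frac{2P}{3g}+\frac{UP}{3}.
\]
Thus $UP\le P/g$, and $(L+U)P\le2P/g\le P/(2\beta)$. This says that the interference at
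each receiver is at most $1/(2\beta)$ times its signal. Scale all powers by a common
factor so that the same holds for the noise.
\end{proof}

\begin{theorem}\label{thm:control}
With power control, welfare can be approximated within $O(\sqrt k\log^2n)$ in every
metric, and within $O(\sqrt k\log n)$ in fading metrics.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:powers} gives (i). We prove (ii) with $\rho=O(\log n)$ in general and with
$\rho=O(1)$ in fading metrics. Fix $v$ and a set $M\subseteq\{1,\dots,v-1\}$ that is
admissible under some powers. Let $o$ be any point. Take either $e_u=s_u$ for all $u$ or
$e_u=r_u$ for all $u$, and put $R_u=d(e_u,o)/\ell_v$. It suffices to bound
\[
\Sigma=\sum_{u\in M}\min\{1,R_u^{-\alpha}\},
\]
because $\tau\sum_{u\in M}\bar w(u,v)$ is the sum of two such expressions: one for the
senders with $o=r_v$, and one for the receivers with $o=s_v$.

For distinct $i,j\in M$ we have $d(e_i,e_j)\le(R_i+R_j)\ell_v$ and
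$\ell_v\le\ell_i,\ell_j$. So $d(s_i,r_j)$ is at most $(1+R_i+R_j)\ell_j$ in the case of
senders, and at most $(1+R_i+R_j)\ell_i$ in the case of receivers. Multiplying by the same
bound with $i$ and $j$ exchanged, we get in both cases
\[
\delta(i,j)\,\delta(j,i)=\frac{d(s_i,r_j)\,d(s_j,r_i)}{\ell_i\ell_j}\le(1+R_i+R_j)^2.
\]
Hence~\eqref{eq:pair} holds, and Lemma~\ref{lem:count} gives $\Sigma\le K(1+\ln n)$.

As $o$ was arbitrary, the case $t=1$ of the lemma also shows that any ball of radius
$\ell_v$ contains $e_u$ for at most $K$ links $u\in M$. In a fading metric, at most
$K\Lambda t^D$ links therefore have $R_u\le t$, for each $t\ge1$. The $m$th largest term of
$\Sigma$ is then at most $(K\Lambda/m)^{\alpha/D}$. Since $\alpha>D$, we get $\Sigma=O(1)$.
\end{proof}

\section{Mechanism Design}\label{sec:mechanism}

Algorithm~\ref{alg} is not claimed to be truthful. As in~\cite{HKV}, truthfulness in
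expectation comes from the method of Lavi and Swamy, which does solve the LP. It rests on
the following decomposition result~\cite{CV,LS}. Let $F\subseteq\{0,1\}^m$ be downward
closed, and let $x\ge0$ and $\gamma\ge1$ be rational. Suppose a polynomial-time algorithm
finds, for each rational $b'\ge0$, some $f\in F$ with $b'\cdot f\ge b'\cdot x/\gamma$. Then a
distribution on $F$ with mean $x/\gamma$ can be computed in polynomial time.

The dual constraints of our LP are the inequalities in~\eqref{eq:demand}, and demand
queries separate them. So the ellipsoid method finds an optimal $x$ of polynomial support.
By raising $x_{v,\emptyset}$, we may assume that $\sum_Tx_{v,T}=1$ for all $v$. Take as
coordinates the pairs $(v,T)$ in the support with $T\ne\emptyset$, and let $F$ consist of
the feasible allocations that use no other non-empty bundles. Any $b'\ge0$, extended by
zero, is a valuation profile. Its demand queries can be answered by inspecting the listed
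bundles and $\emptyset$. Theorem~\ref{thm:core} or~\ref{thm:weighted} thus supplies the
required algorithm, with $\gamma$ its factor rounded up, and nothing has to be derandomized.

Draw an allocation from the resulting distribution and charge the fractional VCG payments
divided by $\gamma$. The expected utility of $v$ is $1/\gamma$ times its utility in the
fractional VCG mechanism, plus the constant $(1-1/\gamma)b_{v,\emptyset}$. The mechanism is
therefore truthful in expectation, and its expected welfare is at least $1/\gamma$ times the
LP optimum.

\section{Asymmetric Channels}\label{sec:asymmetric}

Suppose each channel $j$ has its own conflict graph, and all of them satisfy~\eqref{eq:rho}
for one numbering. Use the coefficients $c_j$ of channel $j$ in its prices and in its LP
constraints. Treat every bidder as a member of $C_1$, and select $v$ if
\[
\sum_{u\in W_1}\ \sum_{j\in T_u\cap T_v}c_j(u,v)<1.
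\]
In the proof of Theorem~\ref{thm:core}, inequality~\eqref{eq:cheap} now holds with $k$ in
place of $\sqrt k$. The bracket of a rejected bidder $v$ equals $z_v$ times the sum just
displayed, so it is again at least $z_v$. There is only one class, and the factor for
unweighted graphs is $1+\rho k$. For weighted graphs, take $c_j=2\bar w_j$ and use the load
$\sum_{u\in X}\sum_{j\in S(u)\cap S(v)}w_j(u,v)$ in the proof of Theorem~\ref{thm:weighted}.
This gives the factor $(1+2\rho k)\lceil\log_2n\rceil$. These are the bounds $O(\rho k)$ and
$O(\rho k\log n)$ of~\cite{HKV}.

\section{Open Problems}

Linear programming is now needed only for incentives. Can a truthful mechanism achieve the
same factors with a constant number of demand queries per bidder? Our argument also does not
decide whether the factor $O(\rho+\sqrt k)$ is attainable in unweighted graphs, a possibility
that the lower bounds in~\cite{HKV} leave open.

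\end{document}
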